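\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,natbib}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\bk}{\beta^{(k)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\crit}{\mathrm{crit}}

\title{Oracle Inequalities for Pathwise $\Theta$-estimators\\ of Arbitrary Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonconvex thresholding estimators are usually computed along a decreasing grid of thresholds with warm starts. The available guarantees for such paths require the design to dominate the concavity of the penalty, or to be nearly isometric on sparse vectors. We remove these requirements. Let $\kappa$ bound from below the sparse eigenvalue of an order proportional to $J/\kappa$. For every rule with a concave penalty, including hard thresholding, SCAD, MCP and $\ell_r$, every descent path of stationary points stays within $O(\lambda^2J/\kappa)$ of the best $J$-sparse objective value. This gives an adaptive oracle inequality with leading constant $1+\delta$ and remainder of order $\sigma^2(J/\kappa)\log(e+p\kappa/J)$. Neither the rate nor the order of the sparse eigenvalue can be improved, for any such rule. We also obtain an oracle inequality for arbitrary thresholding functions, and bound the number of iterations needed.
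\end{abstract}

\section{Introduction}

Sparse regression models with many predictors are commonly fitted by alternating a gradient step with a thresholding rule $\Theta$. The fixed points of this iteration are the \emph{$\Theta$-estimators} of \citet{She16}. For a nonconvex rule there can be many of them, and they need not minimize any penalized criterion. The main theorem of that paper shows that all of them satisfy an oracle inequality, provided that a comparison regularity condition holds.

That condition asks the quadratic loss to outweigh the concavity of the penalty. For hard thresholding, SCAD, MCP and $\ell_r$ it forces the design to have full column rank (Section~\ref{sec:est}), so it never holds when $p>n$. Later analyses reach $p>n$ by restricting the set of solutions, but they still require the concavity to be smaller than a restricted eigenvalue \citep{Wang14,Loh15,Zhao18,Feng19}. With normalized columns, the concavity of the hard rule is one, so this requirement excludes it on correlated designs. It also excludes SCAD and MCP at their default parameters once the correlations are moderately strong.

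In practice, one starts at zero with a large threshold, lowers the threshold geometrically, and starts each fit from the previous one \citep{Maz11}. This paper shows that this practice is enough. We assume only a lower sparse eigenvalue, with no relation to the concavity and no upper sparse eigenvalue. The algorithm used at each threshold is arbitrary, as long as it lowers the objective and ends near a stationary point. The argument does not make the problem locally convex. It shows instead that the damage caused by spurious local minima is summable along the path.

Section~\ref{sec:bg} defines the estimators and their paths. Section~\ref{sec:main} gives the oracle inequalities, matching lower bounds and an iteration count, and compares them with earlier work. Section~\ref{sec:proofs} contains the proofs.

\section{Background and Notation}\label{sec:bg}

We write $\|\cdot\|$ for the Euclidean norm, $\cJ(\beta)$ for the support of $\beta$, and $J(\beta)=|\cJ(\beta)|$. A scalar penalty applied to a vector is summed over the coordinates. For $a>0$, the effective support size at scale $a$ is
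\[
N_a(\beta)=\sum_j\min(1,|\beta_j|/a).
\]

\subsection{Thresholding functions}

Following \citet{She09,She16}, a \emph{thresholding function} $\Theta(\cdot;\lambda)$ is odd, nondecreasing and unbounded, with $0\le\Theta(t;\lambda)\le t$ for $t\ge0$. Put $\Theta^{-1}(u;\lambda)=\sup\{t:\Theta(t;\lambda)\le u\}$ for $u\geq 0$. We take $\lambda=\Theta^{-1}(0;\lambda)>0$ to be the threshold. The shrinkage and the penalty of the rule are
\[
s_\lambda(u)=\Theta^{-1}(u;\lambda)-u,\qquad P_\lambda(t)=\int_0^{|t|}s_\lambda(u)\,du .
\]
The function $u+s_\lambda(u)$ is nondecreasing and $s_\lambda(u)\ge(\lambda-u)_+$, with equality for the hard rule $\Theta_H$. Hence $P_\lambda(t)+t^2/2$ is convex. Writing $P_H(\cdot;\lambda)$ for the penalty of $\Theta_H$, we also have
\begin{equation}\label{eq:PN}
P_\lambda(\beta)\ge P_H(\beta;\lambda)\ge \lambda^2N_\lambda(\beta)/2 .
\end{equation}
Let $\partial P_\lambda(t)$ be the subdifferential of $P_\lambda+(\cdot)^2/2$ at $t$, shifted by $-t$. It equals $[-\lambda,\lambda]$ at $t=0$ and $[s_\lambda(t-),s_\lambda(t)]$ at $t>0$. The concavity $\mathcal L_\Theta\le1$ is the least $L$ for which $P_\lambda(t)+Lt^2/2$ is convex.

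\begin{definition}
A rule is \emph{concave} if $s_\lambda(u)=\lambda s(u/\lambda)$ for a nonincreasing function $s$.
\end{definition}

Soft and hard thresholding, SCAD, MCP and the $\ell_r$ rules $(0<r<1)$ are concave, for all values of their shape parameters. For a concave rule, $s$ is continuous and $(1-u)_+\le s(u)\le1$. With $P=P_1$ we have $P_\lambda(t)=\lambda^2P(t/\lambda)$. This penalty is concave on $[0,\infty)$, subadditive, at most $\lambda|t|$, and nondecreasing in $\lambda$.

\subsection{$\Theta$-estimators and $\Theta$-paths}\label{sec:est}

We observe $y=X\beta^*+\epsilon$, where $X$ is a fixed $n\times p$ matrix and $\E e^{\ip{\epsilon}{a}}\le e^{\sigma^2\|a\|^2/2}$ for all $a\in\mathbb R^n$. The vector $\beta^*$ need not be sparse. The design is scaled so that \emph{each column has norm at most one}. This includes the scaling $\|X\|_2\le1$ of \citet{She16}, which can inflate the threshold by a factor of order $\sqrt{p/n}$. Let $l(\beta)=\|y-X\beta\|^2/2$.

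Every solution of $\beta=\Theta(\beta+X^T(y-X\beta);\lambda)$ satisfies
\begin{equation}\label{eq:stat}
X^T(y-X\beta)\in\partial P_\lambda(\beta)
\end{equation}
coordinatewise. We call any solution of \eqref{eq:stat} a \emph{$\Theta$-estimator}. Discontinuities of $\Theta$ then need no special treatment.

Theorem 2 of \citet{She16} states that, for $\lambda$ a large multiple of $\sigma\sqrt{\log(ep)}$, every fixed point $\hat\beta$ obeys
\begin{equation}\label{eq:she}
\E\|X(\hat\beta-\beta^*)\|^2\lesssim\|X(\beta-\beta^*)\|^2+P_\lambda(\beta)+\sigma^2 .
\end{equation}
Its hypothesis $\mathcal R_0$ is that, for some $\delta_0,\vartheta>0$, some $K_0\ge0$ and all $\Delta\in\mathbb R^p$,
\[
\vartheta P_H(\Delta;\lambda)+\frac{\mathcal L_\Theta}2\|\Delta\|^2\le\frac{2-\delta_0}2\|X\Delta\|^2+P_\lambda(\beta+\Delta)+K_0P_\lambda(\beta).
\]
Suppose that $\mathcal L_\Theta>0$ and $P_\lambda(t)=o(t^2)$ as $t\to\infty$, as for all the nonconvex rules named above. Replacing $\Delta$ by $t\Delta$ and letting $t\to\infty$ gives
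\begin{equation}\label{eq:fullrank}
\mathcal R_0\ \Longrightarrow\ X^TX\succeq(\mathcal L_\Theta/2)I .
\end{equation}
For $p>n$, some choice among the fixed points is unavoidable. A generic $X$ has rank $n$ and a null vector with no zero entry. Adding a large multiple of this vector to any interpolator gives a $\Theta_H$-estimator with prediction error $\|\epsilon\|^2$. We let warm starts make the choice.

\begin{definition}\label{def:path}
Fix $q\in(1,2]$ and a positive $\lambda_0\ge\|X^Ty\|_\infty$. Put $\lambda_k=\lambda_0q^{-k}$ and $f_k=l+P_{\lambda_k}$. A sequence $\beta^{(0)}=0,\beta^{(1)},\dots,\beta^{(K)}$ is a \emph{$\Theta$-path with tolerance $\nu$} if, for $1\le k\le K$,
\begin{gather*}
d_k:=f_k(\beta^{(k-1)})-f_k(\bk)\ge0,\\
X^T(y-X\bk)=g_k+e_k,\qquad g_k\in\partial P_{\lambda_k}(\bk),\qquad \|e_k\|^2\le\nu(\lambda_k^2+d_k).
\end{gather*}
The path is \emph{exact} if $\nu=0$. It then consists of $\Theta$-estimators.
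\end{definition}

Any descent method that converges to a stationary point at each threshold produces an exact path. The order of the updates and the handling of active sets play no role.

\section{Main Results}\label{sec:main}

We use one condition on the design. Here $0<\kappa\le1$.

\medskip
\noindent\textsc{Assumption $\cE(\kappa,M)$.} $\|X\Delta\|^2\ge\kappa\|\Delta\|^2$ whenever $J(\Delta)\le M$.
\medskip

The condition does not involve $\Theta$. It permits $p\gg n$, and it permits large upper sparse eigenvalues, as in equicorrelated designs. Throughout, $J\ge1$ is an integer and
\[
m=J/\kappa,\qquad A=2^{12}.
\]
The constants $B$, $C$ and $C_0$ depend only on the grid ratio $q$. In particular, they do not depend on the rule. We have not tried to make them small.

\subsection{Oracle inequalities for concave rules}

The central result is deterministic.

\begin{theorem}\label{th:opt}
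Let $\Theta$ be concave, and assume $\cE(\kappa,C_0m)$ with $C_0$ sufficiently large. For every $y$, every $\Theta$-path with tolerance $\nu\le\kappa/16$ satisfies
\begin{equation}\label{eq:opt}
f_k(\bk)\le\min_{J(\beta)\le J}f_k(\beta)+B\lambda_k^2\,\frac J\kappa,\qquad 0\le k\le K .
\end{equation}
One may take $B=850(q-1)^{-2}$ and any $C_0\ge2\cdot10^4(q-1)^{-3}$.
\end{theorem}

The bound does not depend on the length of the path or on the size of the signal. To state its statistical consequences, fix $\delta\in(0,1]$ and put
\[
\pi_\delta(\lambda)=\frac{A\sigma^2p}{\delta}\exp\Big(-\frac{\delta\lambda^2}{A\sigma^2}\Big),\qquad
\crit_k=l(\bk)+\frac{\lambda_k^2}8N_{\lambda_k}(\bk)+\pi_\delta(\lambda_k).
\]
Let $\hat k$ minimize $\crit_k$. This choice uses $\sigma$, but neither $J$ nor $\kappa$.

\begin{theorem}\label{th:oracle}
Assume the setting of Theorem~\ref{th:opt}, with $C_0$ enlarged if necessary. There is a random variable $R\ge0$ with $\Prob(R>8\sigma^2t)\le e^{-t}$ for $t\geq0$, for which the following statements hold.
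\begin{enumerate}
\item[(i)] For all $k$ and all $\beta$ with $J(\beta)\le J$, both $\hat\beta=\bk$ and $\hat\beta=\beta^{(\hat k)}$ satisfy
\[
\|X(\hat\beta-\beta^*)\|^2\le(1+\delta)\|X(\beta-\beta^*)\|^2+C\Big\{\frac{\lambda_k^2m+R}{\delta}+\pi_\delta(\lambda_k)\Big\}.
\]
\item[(ii)] If $\lambda_0^2\ge A\sigma^2\log(e+p)/\delta$ and $\lambda_K\le\sigma$, then
\begin{equation}\label{eq:adapt}
\E\|X(\beta^{(\hat k)}-\beta^*)\|^2\le(1+\delta)\min_{J(\beta)\le J}\|X(\beta-\beta^*)\|^2+\frac{C\sigma^2}{\delta^2}\,\frac J\kappa\log\Big(e+\frac{p\kappa}J\Big).
\end{equation}
\item[(iii)] Let $J(\beta^*)\le J$ and $\lambda_k^2\ge A\sigma^2\log(e+p/m)$. On the event $R\le8\sigma^2\log(ep)$,
\[
N_{\lambda_k}(\bk-\beta^*)\le Cm,\qquad \|\bk-\beta^*\|^2\le C\lambda_k^2J/\kappa^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $\kappa$ and $\delta$, the remainder in \eqref{eq:adapt} has the minimax order $\sigma^2J\log(ep/J)$; see \citet{BLT18}, who attain it with Slope and with an adaptively tuned lasso. Compared with \eqref{eq:she}, the bound covers nonconvex rules when $p>n$, replaces $\log(ep)$ by $\log(ep/J)$, and allows inexact computation.
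\end{remark}

\begin{remark}
Take $\Theta=\Theta_H$, and suppose that the nonzero entries of $\bk$ have magnitude at least $\lambda_k$. Then \eqref{eq:opt} implies
\[
l(\bk)-\min_{J(\beta)\le J}l(\beta)\le\frac{\lambda_k^2}2\Big\{(2B+1)\frac J\kappa-J(\bk)\Big\}.
\]
So a fit with more than $(2B+1)J/\kappa$ variables already beats every $J$-sparse fit. This linear dependence on $1/\kappa$ should be compared with the quadratic dependence on the condition number that top-$k$ hard thresholding needs from an arbitrary start \citep{Jain14,Liu20}. \citet{Axi21} obtained linear dependence by adding adaptive regularization. \citet{Lin26} show, under a small-set expansion hypothesis, that no polynomial-time method can lower the exponent.
\end{remark}

Rules that do not shrink large coefficients keep their usual advantage over the lasso, whatever their concavity.

\begin{corollary}\label{cor:strong}
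In the setting of Theorem~\ref{th:oracle}, let the path be exact, let $J(\beta^*)\le J$, and suppose that $s(u)=0$ for $u\ge u_0$. Let $\beta^o$ be the least squares estimator on $\cJ(\beta^*)$. With probability at least $1-1/p$, we have $\bk=\beta^o$ for every $k$ such that
\[
\lambda_k^2\ge9A\sigma^2\log(ep)/\kappa\qquad\text{and}\qquad\min_{j\in\cJ(\beta^*)}|\beta^o_j|\ge(u_0+4/\kappa)\lambda_k .
\]
\end{corollary}

\subsection{Optimality}

One might hope for a better rate, for a sparse eigenvalue of smaller order, or for the restricted eigenvalue condition that suffices for the lasso \citep{BRT09}. The next theorem rules out all three.

\begin{theorem}\label{th:lower}
Let $\Theta$ be any concave rule, let $\kappa\le1/32$, and let $J\ge4$ be even. In each example below, $J(\beta^*)=J$ and the columns of $X$ have norm at most one.
\begin{enumerate}
\item[(i)] For each $p\ge m$, there are a design satisfying $\cE(\kappa,p)$, a vector $\beta^*$ and an exact path such that, for $\epsilon\sim N(0,\sigma^2I)$ and a universal $c>0$,
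\[
\Prob\Big\{\min_k\|X(\bk-\beta^*)\|^2\ge c\,\sigma^2m\log(e+p/m)\Big\}\ge c .
\]
\item[(ii)] There are designs satisfying $\cE(\kappa,m/64)$, and exact paths with $\epsilon=0$, for which $\|X(\beta^{(K)}-\beta^*)\|^2/\lambda_K^2$ is arbitrarily large.
\item[(iii)] Let $\Theta=\Theta_H$, $c_0\ge1$ and $\cJ=\cJ(\beta^*)$. The conclusion of (ii) also occurs for designs such that $\|X\Delta\|^2\ge\|\Delta_\cJ\|^2/4$ whenever $\|\Delta_{\cJ^c}\|_1\le c_0\|\Delta_\cJ\|_1$.
\end{enumerate}
\end{theorem}

Part (i) matches \eqref{eq:adapt} jointly in $J$, $p$ and $\kappa$, even if the best point of the path is chosen with hindsight. It is a bound for $\Theta$-paths and not for all estimators. Part (ii) includes the lasso path. Its design is in the spirit of the example for forward selection in \citet{FKT15}. Part (iii) exhibits one bad path, and we do not claim that every algorithm follows it.

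\subsection{$P_\Theta$-type oracle inequalities for arbitrary rules}

For a general rule, the penalty need not be monotone in $\lambda$. We therefore fix $\Theta(\cdot;\lambda)$ and raise only its threshold. For $\tau>\lambda$, the rule $\Theta(t;\lambda)1_{|t|>\tau}$ has the penalty
\[
Q_\tau(t)=\int_0^{|t|}\max\{s_\lambda(u),\tau-u\}\,du ,
\]
and this formula gives $Q_\lambda=P_\lambda$. Let $\tau_k=2^{K-k}\lambda$, with $\tau_0\ge\|X^Ty\|_\infty$. A \emph{truncated path} is an exact path as in Definition~\ref{def:path}, with $Q_{\tau_k}$ in place of $P_{\lambda_k}$. It ends at a $\Theta$-estimator with threshold $\lambda$.

\begin{theorem}\label{th:any}
Let $\Theta$ be any thresholding function, and let $\lambda^2\ge9A\sigma^2\log(ep)/\kappa$. The following bounds hold with universal constants.
\begin{enumerate}
\item[(i)] Under $\cE(\kappa,500J/\kappa^2)$, the end point $\hat\beta$ of any truncated path satisfies, for all $\beta$ with $J(\beta)\le J$,
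\[
\E\|X(\hat\beta-\beta^*)\|^2\lesssim\kappa^{-2}\big\{\|X(\beta-\beta^*)\|^2+P_\lambda(\beta)+\sigma^2\big\}.
\]
\item[(ii)] Under $\cE(\kappa,p)$, every $\Theta$-estimator satisfies this bound for all $\beta\in\mathbb R^p$, with $\kappa^{-1}$ in place of $\kappa^{-2}$.
\end{enumerate}
\end{theorem}

By \eqref{eq:fullrank}, part (ii) recovers \eqref{eq:she} for each nonconvex rule with a subquadratic penalty. It does so for any positive least eigenvalue, and not only for those above $\mathcal L_\Theta/2$. Part (i) extends \eqref{eq:she} to $p>n$ for all rules. We do not know the optimal powers of $\kappa$ in Theorem~\ref{th:any} or in Corollary~\ref{cor:strong}.

\subsection{Sequential algorithmic analysis}

Fix a stepsize $0<\alpha\le\min(1,\|X\|_2^{-2})$. At threshold $\lambda_k$, start from $u^0=\beta^{(k-1)}$ and iterate
\begin{equation}\label{eq:tisp}
u^{t}\in\arg\min_u\ \tfrac12\|u-u^{t-1}-\alpha X^T(y-Xu^{t-1})\|^2+\alpha P_{\lambda_k}(u).
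\end{equation}
This is a coordinatewise thresholding step. For $\alpha=1$ it is the TISP iteration of \citet{She09}. Set $\bk=u^t$ at the first $t\ge1$ for which
\begin{equation}\label{eq:stop}
f_k(u^{t-1})-f_k(u^t)\le\frac{\alpha\nu}2\big\{\lambda_k^2+f_k(u^0)-f_k(u^t)\big\}.
\end{equation}

\begin{theorem}\label{th:alg}
Let $\Theta$ be concave and $0<\nu\le1$. For any design, \eqref{eq:tisp} and \eqref{eq:stop} produce a $\Theta$-path with tolerance $\nu$. The number of iterations at threshold $\lambda_k$ is at most
\[
1+\frac2{\alpha\nu}\log\Big(1+\frac{\|y\|^2}{2\lambda_k^2}\Big).
\]
\end{theorem}

With $\nu=\kappa/16$, the bound \eqref{eq:adapt} is thus reached after $O((\alpha\kappa)^{-1})$ iterations per threshold, up to a logarithm. The norm $\|X\|_2$ affects the running time but not the statistical error.

We close with the nearest results in the literature.

(i) \citet{Wang14} and \citet{Zhao18} analyze specific warm-started algorithms. They require the concavity to lie below a lower sparse eigenvalue, whose order is $J$ times the square of a restricted condition number. \citet{Feng19} need only a restricted eigenvalue and reach the minimax logarithm with sorted penalties, but they keep the restriction on the concavity. Theorem~\ref{th:lower}(iii) shows that, for general paths, dropping this restriction requires more than a restricted eigenvalue.

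(ii) \citet{Nda20} proves adaptive minimax rates for hard thresholding with geometrically decreasing thresholds, under a restricted isometry condition with a small constant. \citet{Jain14} and \citet{Liu20} allow any condition number. They use operators that keep a prescribed number of variables, and their bounds involve an upper sparse eigenvalue.

(iii) \citet{ZZ12} showed that approximate global minimizers of concave criteria are statistically accurate, and that such points can be reached by descent from the lasso; see also \citet{Fan14} on lasso initialization. Our passage from Theorem~\ref{th:opt} to Theorem~\ref{th:oracle} follows their principle. The new point is that the nonconvex path itself consists of approximate global minimizers, with a gap of optimal order and no convex initializer.

The constants in Theorem~\ref{th:opt} grow as $q\downarrow1$. We do not know whether this is necessary.

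\section{Proofs}\label{sec:proofs}

We rely on three lemmas, which are proved in Section~\ref{sec:lemmas}. The first is a form of the transfer principle of \citet{Oli16}, and rests on Maurey's sampling argument.

\begin{lemma}\label{lem:transfer}
Assume $\cE(\kappa,M)$. If $a>0$ and $|\cJ|+N_a(\Delta_{\cJ^c})+1\le M$, then
\[
\kappa\|\Delta\|^2\le\|X\Delta\|^2+a\sum_{j\notin\cJ,\ |\Delta_j|<a}|\Delta_j|\le\|X\Delta\|^2+a^2N_a(\Delta_{\cJ^c}).
\]
\end{lemma}

\begin{lemma}\label{lem:cone}
Let $\Theta$ be concave, $\gamma\ge1$ and $|\cJ|\le J$. Assume $\cE(\kappa,8\gamma^2m+J+1)$. If $P_\lambda(\Delta_{\cJ^c})\le2\gamma P_\lambda(\Delta_\cJ)$, then $\|X\Delta\|^2\ge\kappa\|\Delta\|^2/2$.
\end{lemma}

The third lemma plays the role of Lemma 4 in \citet{She16}, with the model selection weights of \citet{BM01}. Put $\psi(k)=k\log(ep/k)$ and $\psi(0)=0$. The inequality $\log x\le x-1$ gives
\begin{equation}\label{eq:psi}
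\psi(k)\le kt+pe^{-t}\qquad\text{for all real }t.
\end{equation}

\begin{lemma}\label{lem:noise}
There is a random variable $R\ge0$, depending only on $X$ and $\epsilon$, with $\Prob(R>8\sigma^2t)\le e^{-t}$ for $t\ge0$, such that the following hold.
\begin{enumerate}
\item[(i)] For all $\beta',\beta\in\mathbb R^p$, $a>0$ and $\delta\in(0,1]$,
\[
\ip{\epsilon}{X(\beta'-\beta)}\le\frac\delta{32}\|X(\beta'-\beta)\|^2+\frac{a^2}8N_a(\beta')+\pi_\delta(a)+\frac8\delta\big\{32\sigma^2\psi(J(\beta))+R\big\}.
\]
\item[(ii)] If $R\le8\sigma^2\log(ep)$ and $a^2\ge A\sigma^2\log(ep)$, then for all $\Delta$,
\[
\ip{\epsilon}{X\Delta}\le\|X\Delta\|^2/16+a^2N_a(\Delta)/8 .
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{th:opt}}

Fix $\beta$ with support $\cJ$ of size at most $J$. Put $\omega=q-1$ and $\gamma=q/\omega\in[2,2/\omega]$. Define the normalized gaps after and before the $k$th fit,
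\[
\Phi_k=\frac{f_k(\bk)-f_k(\beta)}{\lambda_k^2},\qquad\Psi_k=\Phi_k+\frac{d_k}{\lambda_k^2},
\]
where $d_0=0$, $e_0=0$ and $g_0=X^Ty$. Let
\[
a_k=11\sum_j\frac{|\beta_j|}{\lambda_k}\,1\Big\{\frac{|\beta_j|}{\lambda_k}\le\frac{25}{\omega\kappa}\Big\}.
\]
Each coordinate of $\beta$ contributes a geometric series to $\sum_ka_k$. Therefore
\begin{equation}\label{eq:sum}
\sum_ka_k\le11J\cdot\frac{25}{\omega\kappa}\cdot\gamma\le\frac{550m}{\omega^2}.
\end{equation}
(Sorting the true coefficients by scale is also the idea behind the analysis of orthogonal matching pursuit in \citealp{Zha11}.) We prove by induction that
\begin{equation}\label{eq:ind}
\Psi_k\le\frac{300m}{\omega^2}+\sum_{i<k}a_i .
\end{equation}
Together with \eqref{eq:sum}, this gives $\Phi_k\le\Psi_k\le Bm$, as required.

For $k=0$, put $b=\beta/\lambda_0$. Since $\|X^Ty\|_\infty\le\lambda_0$, we have $\Psi_0\le\|b\|_1-\kappa\|b\|^2/2\le m/2$.

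Now assume \eqref{eq:ind} for some $k<K$. Write
\[
x=\frac{\bk}{\lambda_k},\quad b=\frac\beta{\lambda_k},\quad\Delta=x-b,\quad g=\frac{g_k}{\lambda_k},\quad e=\frac{e_k}{\lambda_k},\quad D=\frac{l(\bk)-l(\beta)}{\lambda_k^2}.
\]
Then $|g_j|\le1$ and $g_jx_j=|x_j|s(|x_j|)$. Moreover,
\begin{equation}\label{eq:gaps}
\Phi_k=D+P(x)-P(b),\qquad\Psi_{k+1}=q^2D+P(qx)-P(qb).
\end{equation}
Let $U=P(\Delta_\cJ)$ and $V=P(\Delta_{\cJ^c})$.

\medskip
\noindent\emph{Case 1: $V\ge2\gamma\max(U,Bm)$.} Put $W(u)=q^2P(u)-P(qu)$. For $u>0$, the derivative $W'(u)=q^2s(u)-qs(qu)$ lies between $q\omega s(u)$ and $q^2s(u)$. Hence $W\ge q\omega P$, and by subadditivity
\[
W(b_j)-W(x_j)\le q^2\{P(b_j)-P(x_j)\}_+\le q^2P(\Delta_j).
\]
Since $q\omega\gamma=q^2$, we obtain from \eqref{eq:gaps}
\[
\Psi_{k+1}=q^2\Phi_k+W(b)-W(x)\le q^2Bm+q^2U-q\omega V\le0 .
\]
So \eqref{eq:ind} holds for $k+1$.

\medskip
\noindent\emph{Case 2: $V<2\gamma\max(U,Bm)$.} If $V\le2\gamma U$, Lemma~\ref{lem:cone} applies. Otherwise $V<2\gamma Bm$, and concavity gives
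\[
N_{1/4}(\Delta_{\cJ^c})\le V/P(1/4)\le5V\le17000\,m/\omega^3 .
\]
Then Lemma~\ref{lem:transfer} applies with $a=1/4$. Since $s\ge1/2$ on $[0,1/4]$, in both situations
\[
\|X\Delta\|^2\ge\frac\kappa2\|\Delta\|^2-\frac12\sum_{j\notin\cJ}|x_j|s(|x_j|).
\]
Expanding $l$ around $\bk$ gives $D=-\ip{g+e}{\Delta}-\|X\Delta\|^2/2$. Using $\|e\|\|\Delta\|\le\kappa\|\Delta\|^2/8+2\|e\|^2/\kappa$, we find
\begin{equation}\label{eq:D}
D\le-\sum_{j\in\cJ}g_j\Delta_j-\frac34\sum_{j\notin\cJ}|x_j|s(|x_j|)-\frac\kappa8\|\Delta\|^2+\frac{2\|e\|^2}\kappa .
\end{equation}

Let $\theta=\max\{s(1/\kappa),\kappa\}\le1$. Because $s$ is nonincreasing and $s(u)\ge(1-u)_+$,
\begin{equation}\label{eq:theta}
s(u)+\kappa u\ge\theta\quad(u\ge0),\qquad s(u)\le\theta\quad(u\ge1/\kappa).
\end{equation}
The first inequality will make the gap contract at a rate proportional to $\theta$. The second will bound the bias from large coefficients by a multiple of the same $\theta$. This balance is why the constants do not depend on the rule. Put
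\[
\eta=\omega\theta/8,\qquad r=q^2-1+\eta\in[2\omega,4\omega],\qquad T(u)=P(qu)-(1-\eta)P(u).
\]
Then $T\ge0$, and $|T'(u)|\le2s(|u|)$ for $u\ne0$. By concavity and \eqref{eq:theta},
\begin{equation}\label{eq:T}
T(u)\le\omega|u|s(|u|)+\eta|u|\le\frac{9\omega}8|u|s(|u|)+\frac{\omega\kappa}8u^2 .
\end{equation}
By \eqref{eq:gaps} and \eqref{eq:D},
\[
\Psi_{k+1}-(1-\eta)\Phi_k=rD+T(x)-T(b)\le\sum_jH_j+\frac{8\|e\|^2}\kappa,
\]
where
\[
H_j=\begin{cases}
-\frac{3\omega}2|x_j|s(|x_j|)-\frac{\omega\kappa}4x_j^2+T(x_j),&j\notin\cJ,\\[3pt]
-rg_j\Delta_j-\frac{\omega\kappa}4\Delta_j^2+T(x_j)-T(b_j),&j\in\cJ.
\end{cases}
\]
We bound $H_j$ for three kinds of coordinates.

(a) If $j\notin\cJ$, then $H_j\le0$ by \eqref{eq:T}.

(b) Let $j\in\cJ$ and $|b_j|\le25/(\omega\kappa)$. We have $-rg_j\Delta_j\le-2\omega|x_j|s(|x_j|)+4\omega|b_j|$ and $\Delta_j^2\ge x_j^2/2-b_j^2$. Thus \eqref{eq:T} and $T(b_j)\geq 0$ give
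\[
H_j\le4\omega|b_j|+\omega\kappa b_j^2/4\le11|b_j| .
\]

(c) Let $j\in\cJ$ and $|b_j|>25/(\omega\kappa)$. Since $r\le4$ and $T$ is $2$-Lipschitz, $H_j\le6|\Delta_j|-\omega\kappa\Delta_j^2/4$. This is nonpositive if $|\Delta_j|\ge24/(\omega\kappa)$. Otherwise, every point between $x_j$ and $b_j$ has magnitude at least $1/\kappa$, and \eqref{eq:theta} gives
\[
H_j\le6\theta|\Delta_j|-\frac{\omega\kappa}4\Delta_j^2\le\frac{36\theta^2}{\omega\kappa}\le\frac{36\theta}{\omega\kappa}.
\]

Hence $\sum_jH_j\le a_k+36\theta m/\omega$. The tolerance gives $8\|e\|^2/\kappa\le(1+d_k/\lambda_k^2)/2$. As $1-\eta\ge1/2$ and $\theta m\ge1$, we conclude that
\[
\Psi_{k+1}\le(1-\eta)\Psi_k+\frac{37\theta m}\omega+a_k=(1-\eta)\Psi_k+\eta\,\frac{296m}{\omega^2}+a_k .
\]
This proves \eqref{eq:ind} for $k+1$. Both lemmas were used at sparsity levels below $2\cdot10^4m/\omega^3$. \qed

\subsection{Proofs of Theorem~\ref{th:oracle} and Corollary~\ref{cor:strong}}

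Fix $k$ and $\beta$, and let $\cJ=\cJ(\beta)$ and $\lambda=\lambda_k$. Write
\[
\Delta^i=\beta^{(i)}-\beta,\quad z_i=\|X(\beta^{(i)}-\beta^*)\|,\quad w=\|X(\beta-\beta^*)\|,\quad\Gamma=\frac{\lambda^2m+R}\delta+\pi_\delta(\lambda).
\]
Theorem~\ref{th:opt} and subadditivity give
\[
l(\bk)-l(\beta)+\tfrac12P_\lambda(\Delta^k)\le B\lambda^2m+\tfrac32P_\lambda(\Delta^k_\cJ)-\tfrac12P_\lambda(\Delta^k_{\cJ^c}).
\]
If the last two terms have a positive sum, Lemma~\ref{lem:cone} applies with $\gamma=2$, and then $P_\lambda(\Delta^k_\cJ)\le\lambda\sqrt J\|\Delta^k\|\le\lambda\sqrt{2m}\|X\Delta^k\|$. So the right side is always at most $B\lambda^2m+3\lambda\sqrt m\|X\Delta^k\|$. By \eqref{eq:PN}, $\lambda^2N_\lambda(\bk)\le\lambda^2J+2P_\lambda(\Delta^k)$. Consequently,
\begin{equation}\label{eq:critup}
\crit_k-l(\beta)+\tfrac14P_\lambda(\Delta^k)\le\frac\delta{32}\|X\Delta^k\|^2+C\Gamma .
\end{equation}

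For any $i$, we have $(z_i^2-w^2)/2=l(\beta^{(i)})-l(\beta)+\ip{\epsilon}{X\Delta^i}$. Apply Lemma~\ref{lem:noise}(i) with $a=\lambda_i$, and bound $\psi(J(\beta))$ by \eqref{eq:psi} with $t=\delta\lambda^2/(A\sigma^2)$. This gives
\begin{equation}\label{eq:critlow}
\tfrac12(z_i^2-w^2)\le\crit_i-l(\beta)+\frac\delta{32}\|X\Delta^i\|^2+C\Gamma .
\end{equation}
Suppose that $\crit_i\le\crit_k$. Combining \eqref{eq:critup} and \eqref{eq:critlow} with $\|X\Delta^i\|^2\le2z_i^2+2w^2$ yields
\begin{equation}\label{eq:comb}
z_i^2-w^2+\tfrac12P_\lambda(\Delta^k)\le\frac\delta8(z_i^2+z_k^2+2w^2)+C\Gamma .
\end{equation}
For $i=k$, this gives $z_k^2\le(1+\delta)w^2+C\Gamma$, because $(1+\delta/4)/(1-\delta/4)\le1+\delta$. For $i=\hat k$, it then gives $(1-\delta/8)z_{\hat k}^2\le(1+\delta/2)w^2+C\Gamma$. Since $(1+\delta/2)/(1-\delta/8)\le1+\delta$, part (i) follows.

For (ii), the grid contains a point with $L\le\lambda_k^2\le q^2L$, where $L=A\sigma^2\log(e+p/m)/\delta$. There $\pi_\delta(\lambda_k)\le A\sigma^2m/\delta$. Now take expectations in (i), using $\E R\le8\sigma^2$.

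For (iii), take $\beta=\beta^*$, $\delta=1$ and $i=k$ in \eqref{eq:comb}. Since $m\log(e+p/m)\ge\max(1,\log p)$, we have $\Gamma\le3\lambda^2m$ on the stated event. Thus $\|X\Delta^k\|^2+\lambda^2N_\lambda(\Delta^k)\le C\lambda^2m$, with $C$ independent of $C_0$. For $C_0$ large enough, Lemma~\ref{lem:transfer} with the empty set and $a=\lambda$ gives $\kappa\|\Delta^k\|^2\le C\lambda^2m$. \qed

\medskip
We turn to the corollary. Let $\cJ=\cJ(\beta^*)$, let $\Pi$ be the projection onto the span of $X_\cJ$, and put $X'=(I-\Pi)X$. Let $R'$ be the variable of Lemma~\ref{lem:noise} for the design $X'$. With probability at least $1-1/p$, both $R$ and $R'$ are at most $8\sigma^2\log(ep)$. On this event, put $\lambda=\lambda_k$ and
\[
\Delta=\bk-\beta^o,\qquad V=\lambda\sum_{j\notin\cJ,\ |\Delta_j|<\lambda/2}|\Delta_j|,\qquad G=\|X\Delta\|^2+V/2 .
\]
Theorem~\ref{th:oracle}(iii) gives $N_{\lambda/2}(\Delta_{\cJ^c})\le Cm$. So $\kappa\|\Delta\|^2\le G$ by Lemma~\ref{lem:transfer}, for $C_0$ large enough. Since $y-X\beta^o=(I-\Pi)\epsilon$, stationarity gives
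\[
\|X\Delta\|^2=\ip{\epsilon}{X'\Delta}-\ip{g_k}{\Delta}.
\]
If $j\in\cJ$ and $g_{k,j}\ne0$, then $|\bk_j|<u_0\lambda$ and hence $|\Delta_j|\ge4\lambda/\kappa$. It follows that $-\ip{g_k}{\Delta}\le\kappa\|\Delta\|^2/4-V/2$. For $a=\sqrt\kappa\lambda/2$, we have $a^2N_a(\Delta_{\cJ^c})\le V/2+\kappa\|\Delta\|^2$. The columns of $X'$ in $\cJ$ vanish and $\|X'\Delta\|\le\|X\Delta\|$. Lemma~\ref{lem:noise}(ii) therefore gives
\[
G\le\frac{\|X\Delta\|^2+V}{16}+\frac38\kappa\|\Delta\|^2\le\frac G2 .
\]
Hence $G=0$ and $\Delta=0$. \qed

\subsection{Proof of Theorem~\ref{th:lower}}

(i) Let $X^TX$ be block diagonal, with $J/2$ blocks
$\left(\begin{smallmatrix}1&1-\kappa\\1-\kappa&1\end{smallmatrix}\right)$
and $p-J\ge p/2$ scalar blocks equal to $1$. Its least eigenvalue is $\kappa$. Put $L=\log(e+p/m)$ and $\lambda_*^2=\sigma^2\max(16,L/2)$. Let $\beta^*$ equal $(1,-1)\lambda_*/(2\kappa)$ on each pair and zero elsewhere. The objective separates over the blocks. Keep each block at zero for as long as zero is stationary for it, as \eqref{eq:tisp} does, and use a global minimizer for that block afterwards. This is an exact path. Write $Z=X^T\epsilon$.

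On a pair, $X^TX\beta^*=(1,-1)\lambda_*/2$. With probability at least $0.9$, both entries of $Z$ on the pair are at most $\lambda_*/2$ in magnitude. The pair then stays at zero for all $\lambda_k\ge\lambda_*$, and contributes $\lambda_*^2/(2\kappa)$ to the error. By Markov's inequality, with probability at least $0.8$ this happens for at least $J/4$ pairs. The error is then at least $\lambda_*^2m/8$ for all $\lambda_k\ge\lambda_*$.

On a scalar block, stationarity gives $|\bk_j-Z_j|\le\lambda_k$. Each such $j$ with $|Z_j|\ge\lambda_*+\sigma$ therefore contributes at least $\sigma^2$ to the error for all $\lambda_k<\lambda_*$. The number of these $j$ is binomial, with mean
\[
\mu\gtrsim p\,e^{-(\lambda_*/\sigma+2)^2/2}\gtrsim p\,e^{-L/2}\gtrsim m\,e^{L/2}\gtrsim mL .
\]
By the Paley--Zygmund inequality, this number is at least $\mu/2$ with probability at least $\mu/(4\mu+4)\gtrsim1$. The two events are independent, which proves (i).

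\medskip
(ii) Let $M=\lfloor m/16\rfloor\ge m/32$ and $p=J+M$. Let $v$ be the unit vector with entries $a=\sqrt{(1-2\kappa)/J}$ on a set $\cJ$ of size $J$, and entries $-c=-\sqrt{2\kappa/M}$ on $\cJ^c$. For $0<\xi\le1/2$, take $X^TX=I-(1-\xi)vv^T$. A set of at most $M/2$ coordinates carries at most $1-\kappa$ of $\|v\|^2$. So $\cE(\kappa,m/64)$ holds.

Fix $\lambda_K$, and let $\beta^*$ equal $b=\lambda_K/(8\xi)$ on $\cJ$ and zero elsewhere. For $k\ge1$, let $\bk$ minimize $f_k$ among the vectors supported on $\cJ^c$. The descent condition holds, and so does stationarity on $\cJ^c$. It remains to check stationarity on $\cJ$.

Put $g=X^TX(\beta^*-\bk)$ and $h=(1-\xi)\ip{v}{\beta^*-\bk}$. On $\cJ$, all entries of $g$ equal $\bar g=b-ah$. Also,
\[
Ja\bar g-c\sum_{j\notin\cJ}g_j=\ip vg=\frac{\xi h}{1-\xi}.
\]
Eliminating $h$ gives
\[
\Big(Ja^2+\frac\xi{1-\xi}\Big)\bar g=ac\sum_{j\notin\cJ}g_j+\frac{\xi b}{1-\xi}.
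\]
Since $|g_j|\le\lambda_k$ on $\cJ^c$ and $Ja^2\ge1/2$, we get $|\bar g|\le\lambda_k\sqrt{4\kappa M/J}+4\xi b\le\lambda_k$. So the path is exact. Its final error is at least $\xi Jb^2=\lambda_K^2J/(64\xi)$, and $\xi$ can be arbitrarily small.

\medskip
(iii) Let $v_1,\dots,v_J,u,u'$ be orthonormal and $\bar v=\sum_jv_j/\sqrt J$. Choose $K$ with $q^{-K}\le1/2$, and $\xi\in(0,\pi/4]$ with $\sin^2\xi=q^{-K}$. Put $z=\bar v\cos\xi+u'\sin\xi$ and $\zeta=1/(2c_0\sqrt J)$. The columns of $X$ are $v_1,\dots,v_J$, indexed by $\cJ$, and the two vectors $\sqrt{1-\zeta^2}\,u\pm\zeta z$. Projecting on the span of the $v_j$ shows that, on the stated cone,
\[
\|X\Delta\|\ge\|\Delta_\cJ\|-\zeta\|\Delta_{\cJ^c}\|_1\ge\|\Delta_\cJ\|/2 .
\]
Let $\beta^*$ be the indicator of $\cJ$ and $\lambda_0=\|X^Ty\|_\infty=1$. Let $x$ vanish on $\cJ$ and equal $(t,-t)$ on the last two columns, where $t=c_0J\cos\xi\ge1$. The residual $y-Xx=\sqrt J(\bar v-z\cos\xi)$ is orthogonal to $u$ and $z$. Its inner product with each $v_j$ is $\sin^2\xi=\lambda_K$, and its squared norm is $J\lambda_K$. Thus $x$ is a $\Theta_H$-estimator at $\lambda_1,\dots,\lambda_K$. Moreover, $f_1(x)\le J/4+1\le f_1(0)$. So $0,x,\dots,x$ is an exact path, with final error $Jq^K\lambda_K^2$. \qed

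\subsection{Proof of Theorem~\ref{th:any}}

Put $a=\sqrt\kappa\lambda/3$ and $R'=\pi_1(a)+8R$. The choice of $\lambda$ gives $\E R'\lesssim\sigma^2$. By Lemma~\ref{lem:noise}(i), for all $\Delta$,
\begin{equation}\label{eq:n2}
\ip{\epsilon}{X\Delta}\le\|X\Delta\|^2/32+a^2N_a(\Delta)/8+R' .
\end{equation}

\noindent\emph{One threshold.} Let $\tau\ge\lambda$ and $Q=Q_\tau$, and let $x$ satisfy $g:=X^T(y-Xx)\in\partial Q(x)$. With $w=\|X(\beta-\beta^*)\|$, put
\begin{gather*}
\Delta=x-\beta,\qquad V=\tau\sum_{|\Delta_j|<\tau/3}|\Delta_j|,\qquad G=\|X\Delta\|^2+V/3,\\
\Omega=w^2+Q(\beta)+R',\qquad F=l(x)+Q(x)-l(\beta).
\end{gather*}
We first show that
\begin{equation}\label{eq:scalar}
-\ip g\Delta\le\kappa\|\Delta\|^2/16+10Q(\beta)/\kappa-V/2 .
\end{equation}
Consider one coordinate, with $\beta_j\ge0$ by symmetry. The term $-g_j\Delta_j$ is positive only if $0\le x_j<\beta_j$ and $g_j>0$. In that case put $h=\beta_j-x_j$. Monotonicity of $u+Q'(u)$ gives
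\[
Q(\beta_j)\ge\int_0^h(g_j-u)_+\,du\ge\tfrac12\min(g_jh,g_j^2).
\]
Since $g_jh\le\kappa h^2/16+4g_j^2/\kappa$, in all cases $-g_j\Delta_j\le\kappa\Delta_j^2/16+8Q(\beta_j)/\kappa$.

Next let $|\Delta_j|<\tau/3$. If $|\Delta_j|\le2\beta_j$, then $\tau|\Delta_j|/2\le\min(\tau\beta_j,\tau^2)\le2Q(\beta_j)$ by \eqref{eq:PN}. If $|\Delta_j|>2\beta_j$, then $x_j$ has the sign of $\Delta_j$ and $|x_j|<\tau/2$, so that $g_j\Delta_j\ge\tau|\Delta_j|/2$. Summing over $j$ proves \eqref{eq:scalar}.

We have $a^2N_a(\Delta)\le V/3+\kappa\|\Delta\|^2$. Insert this, \eqref{eq:n2} and \eqref{eq:scalar} into the identity
\[
\|X\Delta\|^2=\ip{\epsilon}{X\Delta}-\ip{X(\beta-\beta^*)}{X\Delta}-\ip g\Delta,
\]
and use $w\|X\Delta\|\le w^2+\|X\Delta\|^2/4$. The result is
\[
\tfrac{23}{32}\|X\Delta\|^2+\tfrac{11}{24}V\le\tfrac3{16}\kappa\|\Delta\|^2+10\Omega/\kappa .
\]
Convexity of $Q+(\cdot)^2/2$ gives $Q(x)\le Q(\beta)+\ip g\Delta+\|\Delta\|^2/2$. As $l(x)-l(\beta)\le-\ip g\Delta$, we get $F\le Q(\beta)+\|\Delta\|^2/2$. Therefore
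\begin{equation}\label{eq:imp}
\kappa\|\Delta\|^2\le G\quad\Longrightarrow\quad G\le20\Omega/\kappa\ \text{ and }\ F\le11\Omega/\kappa^2 .
\end{equation}
Under $\cE(\kappa,p)$, the premise always holds. Taking $\tau=\lambda$ proves (ii).

We also need a lower bound on $F$. By \eqref{eq:PN}, $a^2N_a(\Delta)\le\tau^2N_\tau(\Delta)\le2Q(x)+2Q(\beta)$. Expanding $l$ around $\beta$ and using \eqref{eq:n2} gives
\begin{equation}\label{eq:Flow}
F\ge\tfrac15\|X\Delta\|^2+\tfrac34Q(x)-\Omega .
\end{equation}

\noindent\emph{The path.} Let $F_k$ and $\Omega_k$ be the above quantities for $\tau=\tau_k$ and $x=\bk$. The sequence $F_k$ is nonincreasing, by descent and because $Q_\tau$ increases with $\tau$. From $Q_\tau\le P_\lambda+P_H(\cdot;\tau)$ and $P_H(\cdot;2\tau)\le4P_H(\cdot;\tau)\le4Q_\tau$, we obtain
\[
\Omega_{k-1}\le5\Omega_k,\qquad\Omega_k\le\Omega_K+\tau_k^2J/2 .
\]
At $k=0$, the vector $\Delta=-\beta$ is $J$-sparse, so \eqref{eq:imp} gives $F_0\le11\Omega_0/\kappa^2$. Suppose that $F_{k-1}\le11\Omega_{k-1}/\kappa^2$. Then $F_k\le55\Omega_k/\kappa^2$, and there are two possibilities.

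If $\Omega_k>\tau_k^2J$, then $\Omega_k\le2\Omega_K$. Hence $F_K\le F_k\le110\Omega_K/\kappa^2$, and we stop.

If $\Omega_k\le\tau_k^2J$, then \eqref{eq:Flow} gives $Q_{\tau_k}(\bk)\le75\tau_k^2J/\kappa^2$. So
\[
N_{\tau_k/3}(\Delta)\le J+3N_{\tau_k}(\bk)\le451J/\kappa^2 .
\]
Lemma~\ref{lem:transfer}, with the empty set and scale $\tau_k/3$, yields the premise of \eqref{eq:imp}. Thus $F_k\le11\Omega_k/\kappa^2$, and the induction continues.

Either way, $F_K\le110\Omega_K/\kappa^2$. Now \eqref{eq:Flow} gives $\|X(\hat\beta-\beta)\|^2\le555\Omega_K/\kappa^2$. The triangle inequality and $\E R'\lesssim\sigma^2$ prove (i). \qed

\subsection{Proof of Theorem~\ref{th:alg}}

Let $h=u^t-u^{t-1}$ and $H=I/\alpha-X^TX$, so that $0\preceq H\preceq I/\alpha$. The optimality condition for \eqref{eq:tisp} is
\[
g:=X^T(y-Xu^{t-1})-h/\alpha\in\partial P_{\lambda_k}(u^t).
\]
Hence $X^T(y-Xu^t)=g+e$ with $e=Hh$. Comparing the values of \eqref{eq:tisp} at $u^t$ and $u^{t-1}$ gives
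\[
f_k(u^{t-1})-f_k(u^t)\ge h^THh/2\ge\alpha\|e\|^2/2 .
\]
So \eqref{eq:stop} implies both conditions of Definition~\ref{def:path}.

Put $D_t=\lambda_k^2+f_k(u^0)-f_k(u^t)$. Whenever \eqref{eq:stop} fails, $D_t>D_{t-1}/(1-\alpha\nu/2)\ge e^{\alpha\nu/2}D_{t-1}$. Descent and the monotonicity of $P_\lambda$ in $\lambda$ give $f_k(u^0)\le l(0)$. Thus $D_0=\lambda_k^2$ and $D_t\le\lambda_k^2+\|y\|^2/2$, which bounds the number of failures. \qed

\subsection{Proofs of Lemmas}\label{sec:lemmas}

\subsubsection{Proof of Lemma~\ref{lem:transfer}}

Let $u$ be the restriction of $\Delta$ to $\{j\notin\cJ:|\Delta_j|<a\}$. The claim is immediate if $u=0$. Otherwise put $d=\lceil\|u\|_1/a\rceil$. Draw $d$ independent indices with probabilities $|u_j|/\|u\|_1$. Let $\tilde u$ be $\|u\|_1/d$ times the sum of the corresponding unit coordinate vectors, each with the sign of $u_j$. The vector $\tilde\Delta=\Delta-u+\tilde u$ has mean $\Delta$ and at most $|\cJ|+N_a(\Delta_{\cJ^c})+1$ nonzero entries. Since the columns of $X$ have norm at most one,
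\[
\kappa\|\Delta\|^2\le\kappa\E\|\tilde\Delta\|^2\le\E\|X\tilde\Delta\|^2\le\|X\Delta\|^2+\|u\|_1^2/d\le\|X\Delta\|^2+a\|u\|_1 .
\]
Finally, $\|u\|_1\le aN_a(\Delta_{\cJ^c})$. \qed

\subsubsection{Proof of Lemma~\ref{lem:cone}}

By scaling, take $\lambda=1$. If $\Delta_\cJ=0$, then $\Delta=0$. Otherwise put $\bar a=\|\Delta_\cJ\|_1/J$ and $a=\kappa\bar a/(4\gamma)\le\bar a$. Concavity gives
\[
\min(1,|t|/a)\le P(t)/P(a),\qquad P(\Delta_\cJ)\le JP(\bar a),\qquad P(\bar a)/P(a)\le\bar a/a .
\]
Hence $N_a(\Delta_{\cJ^c})\le2\gamma J\bar a/a=8\gamma^2m$, and $a^2N_a(\Delta_{\cJ^c})\le\kappa J\bar a^2/2\le\kappa\|\Delta\|^2/2$. Now apply Lemma~\ref{lem:transfer}. \qed

\subsubsection{Proof of Lemma~\ref{lem:noise}}

Let $Z_k$ be the largest norm of the projection of $\epsilon$ onto the span of $k$ columns of $X$, with $Z_0=0$. Define $R=\max_{1\le k\le p}\{Z_k^2-32\sigma^2\psi(k)\}_+$. There are at most $e^{\psi(k)}$ such spans, and the unit sphere of each has a $1/2$-net of size at most $5^k$. A union bound gives
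\[
\Prob\big[Z_k^2>8\sigma^2\{\psi(k)+k\log5+k+t\}\big]\le e^{-k-t}.
\]
As $k\le\psi(k)$, summing over $k\geq1$ proves the tail bound for $R$.

Round the coordinates of $\beta'$ independently, as follows. Keep those with $|\beta'_j|\ge a$. Replace each of the others by $a\,\mathrm{sgn}(\beta_j')$ with probability $|\beta'_j|/a$, and by zero otherwise. Call the result $\tilde\beta$, write $\tilde\E$ for expectation over the rounding, and let $N=N_a(\beta')$. Then
\[
\tilde\E\tilde\beta=\beta',\qquad\tilde\E J(\tilde\beta)=N,\qquad\tilde\E\|X(\tilde\beta-\beta)\|^2\le\|X(\beta'-\beta)\|^2+a^2N .
\]
Since $\ip{\epsilon}{X(\tilde\beta-\beta)}\le Z_{J(\tilde\beta-\beta)}\|X(\tilde\beta-\beta)\|$, for every $\eta>0$ we get
\begin{equation}\label{eq:round}
\ip{\epsilon}{X(\beta'-\beta)}\le\eta\big\{\|X(\beta'-\beta)\|^2+a^2N\big\}+\frac1{4\eta}\tilde\E Z^2_{J(\tilde\beta-\beta)} .
\end{equation}
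The function $\psi$ is increasing and concave on $[0,p]$, so $\psi(J(\tilde\beta-\beta))\le\psi(J(\tilde\beta))+\psi(J(\beta))$. By \eqref{eq:psi},
\[
\tilde\E Z^2_{J(\tilde\beta-\beta)}\le32\sigma^2\{Nt+pe^{-t}+\psi(J(\beta))\}+R .
\]
Taking $\eta=\delta/32$ and $t=\delta a^2/(A\sigma^2)$ proves (i).

On the event in (ii), $Z_k^2\le40\sigma^2k\log(ep)$ for all $k\ge0$. Apply \eqref{eq:round} with $\beta'=\Delta$, $\beta=0$ and $\eta=1/16$. Its last term is at most $160\sigma^2N\log(ep)\le a^2N/16$, which proves (ii). \qed

\end{document}
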